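\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\E}{\mathscr{E}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short proof of Lipschitz regularity for Poisson equations\\
in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract.} Consider an Ahlfors $Q$-regular metric measure
space, $Q\ge1$, with a $2$-Poincar\'e inequality, whose heat kernel measures
satisfy a Poincar\'e inequality with constant $2t+O(t^2)$. A theorem of Jiang
states that solutions of $\Delta u=f$ are locally Lipschitz when $f\in L^p$
and $p>Q$. We give a short proof, based on the monotonicity of one variance
and on a single test of the equation. It needs no prior regularity of $u$
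and no theory of harmonic functions, and it treats all $Q\ge1$ at once.

\smallskip
\noindent{\it Key words and phrases.} Poisson equation; Lipschitz
regularity; heat semigroup; reverse Poincar\'e inequality.
\end{minipage}
\end{center}

\section{Introduction}

Let $(X,d)$ be a proper and pathwise connected metric space, and let $\mu$ be
a Borel regular measure on $X$ which is Ahlfors $Q$-regular for some $Q\ge1$:
$$C_Q^{-1}r^Q\le\mu(B(x,r))\le C_Qr^Q\qquad(x\in X,\ r>0).$$
Following \cite{hek}, we say that $X$ supports a $2$-Poincar\'e inequality
if, for some $C_P>0$ and $\lambda\ge1$,
$$\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le
C_Pr\left(\frac1{\mu(\lambda B)}\int_{\lambda B}g^2\,d\mu\right)^{1/2}$$
whenever $B$ is a ball of radius $r$, $u$ is continuous with mean $u_B$ on
$B$, and $g$ is an upper gradient of $u$ on $\lambda B$.

On such a space, each function in the Newtonian space $N^{1,2}(X)$ of
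\cite{sh} has a Cheeger derivative \cite{ch}, denoted by $D$, and the form
$\int_XDg\cdot Dh\,d\mu$ generates a heat semigroup $\{T_t\}_{t>0}$. Given a
domain $\Omega\subseteq X$ and $u\in N^{1,2}_\loc(X)$, we write $\Delta u=f$
in $\Omega$ when
\begin{equation}\label{poisson}
-\int_\Omega Du\cdot D\psi\,d\mu=\int_\Omega f\psi\,d\mu
\qquad\text{for all }\psi\in N^{1,2}_0(\Omega).
\end{equation}
Solutions with $f=0$ are called Cheeger-harmonic. Koskela, Rajala and
Shanmugalingam \cite{krs} showed that they can fail to be locally Lipschitz
under the assumptions made so far, and that a condition of curvature type
rules this out.

\begin{thm}[\cite{krs}]
Let $Q>1$ and let $X$ support a $2$-Poincar\'e inequality. Suppose that there
are $C_0,t_0>0$ such that, whenever $0<t<t_0$ and $g\in N^{1,2}(X)$,
\begin{equation}\label{curv}
T_t(g^2)(x)-(T_tg(x))^2\le(2t+C_0t^2)\,T_t(|Dg|^2)(x)
\end{equation}
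for almost every $x\in X$. Then Cheeger-harmonic functions are locally
Lipschitz.
\end{thm}

Our purpose is to give a short proof of the following extension, due to
Jiang. As usual, the conclusion refers to a suitable representative of $u$.

\begin{thm}[{\cite[Theorem 1.2]{ji}}]\label{main}
Let $Q\ge1$, let $X$ support a $2$-Poincar\'e inequality, and assume
\eqref{curv}. If $u\in N^{1,2}_\loc(X)$ solves $\Delta u=f$ in a domain
$\Omega\subseteq X$, with $f\in L^p(\Omega)$ for some $p>Q$, then $u$ is
locally Lipschitz in $\Omega$.
\end{thm}

The proof in \cite{ji} applies to $u$ a modified form of the almost monotone
functional of \cite{ck,krs}. To control the errors caused by $f$ and by a
cut-off, it uses the boundedness and H\"older continuity of $u$ from
\cite{bm}, estimates for the gradient of the heat kernel down to time zero,
and separate arguments for $Q\ge2$ and $Q<2$. The same method is used in
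\cite{ji2,ke}. It is streamlined for bounded $f$ in \cite{ji3}, where the
H\"older continuity of $u$ is still the starting point. A second route first
establishes a gradient estimate for harmonic functions and then transfers it
to the Poisson equation; see \cite{jky,cjks} and \cite[Section 6.5]{by}.

We instead use monotonicity only for global solutions of the heat equation,
for which there are no error terms. Evaluated at the single time $d(x,y)^2$,
it bounds $|T_tg(x)-T_tg(y)|$ directly (Proposition \ref{smooth}), so that
neither a pointwise gradient bound nor a chain of balls is needed. The Poisson
equation is used separately and only once, to bound the time derivative of the
heat flow of a cut-off of $u$ (Proposition \ref{speed}). An integration in
time finishes the proof. Apart from the calculus of Dirichlet forms, the only
outside result needed is Sturm's theorem on the heat kernel, which is also
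used in \cite{krs,ji} and holds without \eqref{curv}.

Several of the ingredients are known. The interpolation
$s\mapsto T_s((T_{t-s}g)^2)$ and the formula for its derivative belong to the
Bakry--\'Emery theory \cite{be,bak}, and our monotone quantity is a relative
of the one in \cite{ck,krs}. Proposition \ref{smooth} is a two-point form of
the reverse Poincar\'e inequality, which is usually reached through the
Bakry--\'Emery gradient estimate; see \cite[Corollary 2.3]{ags}, and
\cite{ls,bel} for two-point forms. For globally defined functions, it is
classical to bound the gradient in terms of the Laplacian by integrating a
semigroup estimate in time; see \cite[Proposition 3.6]{cs} and \cite{ams}.
Local heat flow arguments on $RCD$ spaces appear in \cite{ams,pzz}, with
cut-off functions of bounded Laplacian. Here Lipschitz cut-offs suffice. Our
contribution is the direct passage from \eqref{curv} to Proposition
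\ref{smooth}, together with the localization in Proposition \ref{speed}.

Section 2 lists the standard facts that we use, and Section 3 contains the
whole proof of Theorem \ref{main}. In Section 4 we read off from the proof a
quantitative estimate and a weakening of \eqref{curv}.

We end with some notation. The letter $C$ stands for a constant that depends
only on $p$ and on the data of the space, including $C_0$ and $t_0$. Its value
may change at each occurrence, and any further dependence is shown by
subscripts, as in $C_r$. We write $\|\cdot\|_q$ for the norm of $L^q(X)$, and
$aB=B(x,ar)$ if $B=B(x,r)$. Decreasing $t_0$ if necessary, we assume that
$t_0\le1$.

\section{Preliminaries}

From now on $X$ is assumed to support a $2$-Poincar\'e inequality.

\subsection{The Cheeger derivative}

We need only the usual rules of calculus; see \cite{ch,sh}. The operator $D$
is linear and local, and $|D\zeta|\le CL$ almost everywhere if $\zeta$ is
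$L$-Lipschitz. The product of two bounded functions in $N^{1,2}(X)$ lies in
$N^{1,2}(X)$, and so does the product of a function in $N^{1,2}(X)$ with a
bounded Lipschitz function. In both cases $D(gh)=gDh+hDg$. In particular, for
Lipschitz $\zeta$ and $w\in N^{1,2}_\loc(X)$,
\begin{equation}\label{leib}
|D(\zeta w)|^2=Dw\cdot D(\zeta^2w)+w^2|D\zeta|^2.
\end{equation}
Functions in $N^{1,2}(X)$ with compact support in $\Omega$ belong to
$N^{1,2}_0(\Omega)$.

\subsection{The Dirichlet form and its heat kernel}

Let $A$ be the non-positive self-adjoint generator of the Dirichlet form
$\E(g,h)=\int_XDg\cdot Dh\,d\mu$ on $N^{1,2}(X)$. Thus $T_t=e^{tA}$ and
$$\int_Xh\,Ag\,d\mu=-\E(g,h)\qquad(g\in D(A),\ h\in N^{1,2}(X));$$
see \cite[Chapter 1]{fot}. Let $g\in L^2(X)$. By the spectral theorem,
$T_tg\to g$ in $L^2(X)$ as $t\to0$, the curve $t\mapsto T_tg\in D(A)$ is $C^1$
in $L^2(X)$ for $t>0$, and
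\begin{equation}\label{spec}
\partial_tT_tg=AT_tg,\qquad\|AT_tg\|_2\le t^{-1}\|g\|_2.
\end{equation}

We use the following theorem of Sturm \cite{st1,st2,st3}; see \cite{krs} for
its application in this setting. {\it There is a continuous function
$k(t,x,y)=k_{t,x}(y)$ on $(0,\infty)\times X\times X$, symmetric in $x$ and
$y$, such that
\begin{equation}\label{kernel}
T_tg(x)=\int_Xg\,k_{t,x}\,d\mu,\qquad\int_Xk_{t,x}\,d\mu=1,\qquad
T_sk_{t,x}=k_{t+s,x},
\end{equation}
and, for some constants $C,C_1,C_2>0$,}
\begin{equation}\label{gauss}
C^{-1}t^{-Q/2}e^{-\frac{d(x,y)^2}{C_2t}}\le k(t,x,y)\le
Ct^{-Q/2}e^{-\frac{d(x,y)^2}{C_1t}}.
\end{equation}

We always define $T_tg$ at every point by the integral in \eqref{kernel}.
Let us note some immediate consequences. By Jensen's inequality and
\eqref{gauss},
\begin{align}
|T_tg(x)|^q\le T_t(|g|^q)(x)&\le Ct^{-Q/2}\|g\|_q^q
&&(1\le q<\infty),\label{jensen}\\
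k(t,x,y)&\le C_{r,N}\,t^N&&(d(x,y)\ge r>0,\ N\ge0).\label{tail}
\end{align}
The function $T_tg$ is continuous for $g\in L^1(X)$ by dominated convergence,
and hence for $g\in L^2(X)$ by \eqref{jensen} and density. It follows that
\eqref{curv}, when assumed, holds at {\it every} $x\in X$, both sides being
continuous. Also, $T_\varepsilon$ maps $L^2(X)$ boundedly into the bounded
continuous functions. Writing $T_t=T_\varepsilon T_{t-\varepsilon}$, we see
that for $g\in L^2(X)$ the curve $t\mapsto T_tg$ is $C^1$ in the uniform norm
as well. We identify $AT_tg$ with the continuous function $\partial_tT_tg$.

Finally, $\|k_{t,x}\|_2^2\le\sup k_{t,x}\le Ct^{-Q/2}$. Applying \eqref{spec}
to $k_{t,x}=T_{t-\varepsilon}k_{\varepsilon,x}$, and taking $\varepsilon=t/2$
for the estimate, we get $k_{t,x}\in D(A)$ and
\begin{equation}\label{Ak}
\partial_tk_{t,x}=Ak_{t,x}\ \text{ in }L^2(X),\qquad
\|Ak_{t,x}\|_2\le Ct^{-1-Q/4}.
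\end{equation}

\section{Proof of Theorem \ref{main}}

Since the assertion is local, we may assume that $p<\infty$. Fix a ball $B$ of
radius $r$ with $5B\subset\subset\Omega$, and a $(2/r)$-Lipschitz function
$\phi:X\to[0,1]$ which equals $1$ on $4B$ and is supported in $5B$. Put
$$v:=\phi u\in N^{1,2}(X),\qquad
M:=\|v\|_2+\|Dv\|_2+\|f\|_{L^p(4B)}.$$
The plan is to show that the Lipschitz constant of $\partial_tT_tv$ on $B$ is
integrable at $t=0$. This follows from two estimates. The first does not
involve the equation, and the second does not involve \eqref{curv}.

\begin{prop}\label{smooth}
For all $g\in L^2(X)$, $0<t\le t_0$ and $x,y\in X$,
$$|T_tg(x)-T_tg(y)|^2\le C\,\frac{d(x,y)^2}{t}
\left[T_t(g^2)(x)+T_t(g^2)(y)\right].$$
\end{prop}

\begin{prop}\label{speed}
For all $0<t\le1$ and $x\in2B$,
$$|AT_tv(x)|\le C_rM\,t^{-\frac Q{2p}}.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
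Let $0<t\le t_0$ and $g_t:=AT_tv$. For $x\in B$, split the integral defining
$T_t(g_t^2)(x)$ between $2B$ and its complement. Proposition \ref{speed},
\eqref{spec} and \eqref{tail} with $N=2$ give
$$T_t(g_t^2)(x)\le\sup_{2B}g_t^2+\|g_t\|_2^2\sup_{X\setminus2B}k_{t,x}
\le C_rM^2t^{-Q/p}.$$
By Proposition \ref{smooth}, $T_tg_t$ is therefore Lipschitz on $B$ with
constant $C_rMt^{-\frac12-\frac Q{2p}}$. The same proposition and
\eqref{jensen} show that $T_{t_0}v$ is $CM$-Lipschitz. Since
$\partial_t(T_{2t}v)=2T_tg_t$, we have at every point
$$T_{2\varepsilon}v=T_{t_0}v-2\int_\varepsilon^{t_0/2}T_tg_t\,dt
\qquad(0<\varepsilon<t_0/2).$$
Hence, for all $x,y\in B$,
\begin{equation}\label{lip}
|T_{2\varepsilon}v(x)-T_{2\varepsilon}v(y)|\le
C_rM\left(1+\int_0^1t^{-\frac12-\frac Q{2p}}\,dt\right)d(x,y),
\end{equation}
and the integral is finite because $p>Q$. Along some sequence
$\varepsilon\to0$, the functions $T_{2\varepsilon}v$ converge to $v=u$ almost
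everywhere on $B$. So $u$ has a $C_rM$-Lipschitz representative on $B$. Being
continuous, these representatives agree where two such balls overlap, and the
theorem follows.
\end{proof}

It remains to establish the two propositions.

\begin{proof}[Proof of Proposition \ref{smooth}]
For $0<s<t$ put $h_s:=T_{t-s}g$. With respect to the probability measure
$k_{s,x}\,d\mu$, this function has mean $T_tg(x)$, which does not depend on
$s$, and variance
$$V_x(s):=\int_X|h_s-T_tg(x)|^2k_{s,x}\,d\mu
=\int_Xh_s^2\,k_{s,x}\,d\mu-(T_tg(x))^2.$$
Both $h=h_s$ and $k=k_{s,x}$ are bounded elements of $D(A)$. Both are $C^1$ in
$s$ with values in $L^2(X)$, and $h$ is also $C^1$ in the uniform norm. We may
therefore differentiate, and the Leibniz rule gives
\begin{align*}
V_x'(s)&=\int_Xh^2Ak\,d\mu-2\int_Xhk\,Ah\,d\mu\\
&=-\E(h^2,k)+2\E(hk,h)=2\int_X|Dh|^2k\,d\mu.
\end{align*}
Thus \eqref{curv}, applied to $h_s$ at time $s$, says that
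$2V_x(s)\le(2s+C_0s^2)V_x'(s)$. Equivalently,
$$s\longmapsto\Big(\frac2s+C_0\Big)V_x(s)\quad
\text{is non-decreasing on }(0,t).$$
By \eqref{jensen} we have $h_s^2\le T_{t-s}(g^2)$, so $V_x\le T_t(g^2)(x)$ on
$(0,t)$. Comparing the monotone function with its limit at $t$, and using
$t\le1$, we obtain
\begin{equation}\label{var}
V_x(s)\le C\,\frac st\,T_t(g^2)(x)\qquad(x\in X,\ 0<s<t).
\end{equation}

Now let $x\ne y$ and take $s:=d(x,y)^2$. If $s\ge t$, the proposition follows
from $(T_tg)^2\le T_t(g^2)$. If $s<t$, let $U:=B(x,\sqrt s)$. By \eqref{gauss}
and Ahlfors regularity, both $k_{s,x}$ and $k_{s,y}$ are at least
$1/(C\mu(U))$ on $U$. Averaging the inequality
$$|T_tg(x)-T_tg(y)|^2\le2|h_s(z)-T_tg(x)|^2+2|h_s(z)-T_tg(y)|^2$$
over $z\in U$, we find that $|T_tg(x)-T_tg(y)|^2\le C\,[V_x(s)+V_y(s)]$. Now
apply \eqref{var} at $x$ and at $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{speed}]
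Let $\eta:X\to[0,1]$ be a $(2/r)$-Lipschitz function which equals $1$ on $3B$
and is supported in $4B$. Put $\zeta:=1-\eta$ and $k:=k_{t,x}$. The function
$\eta k\in N^{1,2}(X)$ has compact support in $4B$, where $v=u$. Using
\eqref{Ak}, and then \eqref{poisson} with $\psi=\eta k$, we get
\begin{align*}
AT_tv(x)=\int_Xv\,Ak\,d\mu&=-\E(v,\eta k)-\E(v,\zeta k)\\
&=T_t(\eta f)(x)-\E(v,\zeta k).
\end{align*}
By \eqref{jensen}, $|T_t(\eta f)(x)|\le CMt^{-\frac Q{2p}}$. Since
$|\E(v,\zeta k)|\le M\|D(\zeta k)\|_2$ and $t\le1$, it is enough to show that
$\|D(\zeta k)\|_2\le C_r$.

As $x\in2B$, \eqref{kernel} and \eqref{tail} with $N=2+Q/2$ give
$$a:=\|k\|_{L^2(X\setminus3B)}\le\Big(\sup_{X\setminus3B}k\Big)^{1/2}
\le C_r\,t^{1+Q/4}.$$
Both $\zeta$ and $D\zeta$ vanish on $3B$. Hence, by \eqref{leib} and
\eqref{Ak},
$$\|D(\zeta k)\|_2^2=-\int_X\zeta^2k\,Ak\,d\mu+\int_Xk^2|D\zeta|^2\,d\mu
\le a\|Ak\|_2+C_ra^2\le C_r,$$
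as required.
\end{proof}

\section{Some consequences of the proof}

We record two by-products of the argument. Neither is needed for Theorem
\ref{main}. The first is a bound for the Lipschitz constant of the same form
as the one obtained in \cite[Section 3]{ji}.

\begin{prop}
In the situation of Theorem \ref{main}, let $B$ be a ball of radius $r$ with
$5B\subset\subset\Omega$. Then, for all $x,y\in B$,
$$|u(x)-u(y)|\le C_r\left(\|u\|_{L^2(5B)}+\|f\|_{L^p(5B)}\right)d(x,y).$$
\end{prop}

\begin{proof}
Again we may assume that $p<\infty$. In view of \eqref{lip}, we only have to
estimate $\|Dv\|_2$. The Sobolev inequality (see \cite{bm,hak}) states that
$\|w\|_q\le C_{r,q}\|Dw\|_2$ for $w\in N^{1,2}_0(5B)$, provided that
$1\le q<\infty$ and $\frac1q\ge\frac12-\frac1Q$. Since $p>Q\ge1$, this applies
to $q=p/(p-1)$. By \eqref{leib}, and \eqref{poisson} with $\psi=\phi^2u$,
\begin{align*}
\|Dv\|_2^2&=-\int_{5B}f\phi v\,d\mu+\int_{5B}u^2|D\phi|^2\,d\mu\\
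&\le C_r\|f\|_{L^p(5B)}\|Dv\|_2+C_r\|u\|_{L^2(5B)}^2.
\end{align*}
Hence $M\le C_r(\|u\|_{L^2(5B)}+\|f\|_{L^p(5B)})$.
\end{proof}

The second is that the error term $C_0t^2$ in \eqref{curv} can be relaxed to
one of Dini type.

\begin{prop}
Theorem \ref{main} remains true if the factor $2t+C_0t^2$ in \eqref{curv} is
replaced by $2t(1+\omega(t))$, where $\omega\ge0$ is continuous on $(0,t_0)$
and $\int_0^{t_0}\omega(t)\,\frac{dt}t<\infty$.
\end{prop}

\begin{proof}
Condition \eqref{curv} was used only to obtain \eqref{var}. The new hypothesis
gives $V_x(s)\le s(1+\omega(s))V_x'(s)$, and so
$sV_x'(s)\ge(1-\omega(s))V_x(s)$. Therefore
$$s\longmapsto\frac{V_x(s)}s
\exp\left(\int_0^s\omega(\tau)\,\frac{d\tau}\tau\right)$$
is non-decreasing on $(0,t)$, and \eqref{var} follows as before, with
$C=\exp\big(\int_0^{t_0}\omega(\tau)\,\frac{d\tau}\tau\big)$.
\end{proof}

\begin{thebibliography}{99}
\small

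\bibitem{ags} L. Ambrosio, N. Gigli, G. Savar\'e, Bakry--\'Emery
curvature-dimension condition and Riemannian Ricci curvature bounds,
Ann. Probab. 43 (2015) 339--404.

\bibitem{ams} L. Ambrosio, A. Mondino, G. Savar\'e, On the Bakry--\'Emery
condition, the gradient estimates and the local-to-global property of
$RCD^*(K,N)$ metric measure spaces, J. Geom. Anal. 26 (2016) 24--56.

\bibitem{bak} D. Bakry, On Sobolev and logarithmic Sobolev inequalities for
Markov semigroups, in: New Trends in Stochastic Analysis (Charingworth, 1994),
World Scientific, River Edge, NJ, 1997, pp. 43--75.

\bibitem{be} D. Bakry, M. \'Emery, Diffusions hypercontractives, in:
S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer,
Berlin, 1985, pp. 177--206.

\bibitem{bel} F. Baudoin, N. Eldredge, Transportation inequalities for Markov
kernels and their applications, arXiv:2004.02050.

\bibitem{by} F. Baudoin, G. Yang, Li--Yau inequalities on Dirichlet spaces,
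arXiv:2612.09973.

\bibitem{bm} M. Biroli, U. Mosco, A Saint-Venant type principle for Dirichlet
forms on discontinuous media, Ann. Mat. Pura Appl. 169 (1995) 125--181.

\bibitem{ck} L.A. Caffarelli, C.E. Kenig, Gradient estimates for variable
coefficient parabolic equations and singular perturbation problems,
Amer. J. Math. 120 (1998) 391--439.

\bibitem{ch} J. Cheeger, Differentiability of Lipschitz functions on metric
measure spaces, Geom. Funct. Anal. 9 (1999) 428--517.

\bibitem{cjks} T. Coulhon, R. Jiang, P. Koskela, A. Sikora, Gradient estimates
for heat kernels and harmonic functions, J. Funct. Anal. 278 (2020) 108398.

\bibitem{cs} T. Coulhon, A. Sikora, Riesz meets Sobolev, Colloq. Math. 118
(2010) 685--704.

\bibitem{fot} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and
Symmetric Markov Processes, de Gruyter, Berlin, 1994.

\bibitem{hak} P. Haj{\l}asz, P. Koskela, Sobolev met Poincar\'e,
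Mem. Amer. Math. Soc. 145 (688) (2000).

\bibitem{hek} J. Heinonen, P. Koskela, Quasiconformal maps in metric spaces
with controlled geometry, Acta Math. 181 (1998) 1--61.

\bibitem{ji} R. Jiang, Lipschitz continuity of solutions of Poisson equations
in metric measure spaces, Potential Anal. 37 (2012) 281--301;
arXiv:1004.1101.

\bibitem{ji2} R. Jiang, Gradient estimate for solutions to Poisson equations
in metric measure spaces, J. Funct. Anal. 261 (2011) 3549--3584.

\bibitem{ji3} R. Jiang, Cheeger-harmonic functions in metric measure spaces
revisited, J. Funct. Anal. 266 (2014) 1373--1394.

\bibitem{jky} R. Jiang, P. Koskela, D. Yang, Isoperimetric inequality via
Lipschitz regularity of Cheeger-harmonic functions, J. Math. Pures Appl. 101
(2014) 583--598.

\bibitem{ke} M. Kell, A note on Lipschitz continuity of solutions of Poisson
equations in metric measure spaces, arXiv:1307.2224.

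\bibitem{krs} P. Koskela, K. Rajala, N. Shanmugalingam, Lipschitz continuity
of Cheeger-harmonic functions in metric measure spaces, J. Funct. Anal. 202
(2003) 147--173.

\bibitem{ls} G. Luise, G. Savar\'e, Contraction and regularizing properties of
heat flows in metric measure spaces, arXiv:1904.09825.

\bibitem{pzz} Y. Peng, H.-C. Zhang, X.-P. Zhu, Weyl's lemma on $RCD(K,N)$
metric measure spaces, arXiv:2212.09022.

\bibitem{sh} N. Shanmugalingam, Newtonian spaces: an extension of Sobolev
spaces to metric measure spaces, Rev. Mat. Iberoamericana 16 (2000) 243--279.

\bibitem{st1} K.T. Sturm, Analysis on local Dirichlet spaces. I. Recurrence,
conservativeness and $L^p$-Liouville properties, J. Reine Angew. Math. 456
(1994) 173--196.

\bibitem{st2} K.T. Sturm, Analysis on local Dirichlet spaces. II. Upper
Gaussian estimates for the fundamental solutions of parabolic equations,
Osaka J. Math. 32 (1995) 275--312.

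\bibitem{st3} K.T. Sturm, Analysis on local Dirichlet spaces. III. The
parabolic Harnack inequality, J. Math. Pures Appl. 75 (1996) 273--297.

\end{thebibliography}
\end{document}
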